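\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\OO{\mathcal{O}}
\def\mm{\mathfrak{m}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\title{On the Lyapunov Exponents of the $p$--adic Jacobi--Perron Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quality of a multidimensional continued fraction algorithm is governed by its Lyapunov exponents, which in the real case are known only numerically. We compute all the Lyapunov exponents of the Jacobi--Perron algorithm over $\QQ_p$, and over any non--archimedean local field, in every dimension. They are distinct, and their partial sums are given by ratios of $q$--Stirling numbers of the second kind. The proof reduces the algorithm exactly to a Markov chain from the theory of random juggling. We deduce the almost sure rate of approximation. Over Laurent series it falls short of Dirichlet's in every dimension $m\geq 2$. Over $\QQ_p$ with Browkin's partial quotients, for all but finitely many pairs $(p,m)$ with $m\geq2$, the convergents are almost surely worse, for their height, than truncations of the $p$--adic expansion. Finally, we show that $p$ splits completely in the field generated by a typical periodic expansion, although every number field embedded in $\QQ_p$ has a purely periodic basis.
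\end{abstract}

\section{Introduction}

The continued fraction of a real number has two basic virtues: it produces the best rational approximations, and it detects quadratic irrationals by periodicity. The algorithm of Jacobi and Perron was meant to extend this theory to $m$--tuples of real numbers, and neither property is well understood for it. Concerning approximation, Lagarias \cite{Lag} showed that the almost sure behaviour is described by the Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_{m+1}$ of the matrices of convergents. The uniform approximation exponent is $1-\lambda_2/\lambda_1$, and it reaches Dirichlet's value $1+1/m$ only if $\lambda_2=\dots=\lambda_{m+1}$. Broise-Alamichel and Guivarc'h \cite{BG} proved that the exponents are distinct. No formula for them is known when $m\geq2$, and the computations in \cite{BST} indicate that $\lambda_2$ is even positive for $m\geq10$.

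Over fields of Laurent series, the algorithm was introduced by Paysant-Le Roux and Dubois \cite{PD}. Its exponential convergence was studied by Inoue \cite{Ino}, see also \cite{IN}. Over $\QQ_p$, a first version is due to Ruban, who proved that it is ergodic. Rao and Yasutomi \cite{RY} extended this to a large family of algorithms. For recent metric results in dimension one, see \cite{AA}.

Murru and Terracini \cite{MT1} developed the general theory of multidimensional continued fractions in $\QQ_p$. They defined a Jacobi--Perron algorithm based on the function of Browkin \cite{Bro}, and proved that it converges strongly and stops on rational inputs. They proposed to study its finiteness, its periodicity and the quality of its approximations. They returned to the first two topics in \cite{MT2} and to the third in \cite{MT3}, where the worst possible rate of convergence is found for $m=2$. To our knowledge, no exponent other than $\lambda_1$ has been determined for any of these algorithms when $m\geq2$.

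In this paper we determine all of them. If the residue field has $q$ elements and $S(n,k)$ denotes the $q$--Stirling number of the second kind with parameter $1/q$, then $\lambda_1=\frac{q}{q-1}\log q$ and
\begin{equation}\label{eq:main}
\lambda_2+\dots+\lambda_{r+1}=-\frac{S(m,m+1-r)}{S(m+1,m+1-r)}\,\lambda_1,\qquad r=1,\dots,m.
\end{equation}

In section \ref{sec:alg} we recall the algorithm and write its errors as a product of dependent companion matrices. In section \ref{sec:lyap} we prove \eqref{eq:main}. Exact formulas are known for products of independent $p$--adic matrices whose law is invariant under $\GL_m(\ZZ_p)$, see \cite{VP}. Our matrices have neither property. However, their cosets are invariant in law under an Iwahori subgroup, and this is enough to remove the dependence and to reduce each exterior power to a finite Markov chain. That chain turns out to be the juggling chain of \cite{War}, \cite{ELV}, \cite{ABCN}. In section \ref{sec:approx} we obtain the almost sure quality of the approximations, both in terms of the denominators and in terms of the height. Section \ref{sec:per} concerns the number fields generated by periodic expansions and ends with some examples. We do not settle whether every basis of a number field has an eventually periodic expansion.

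\section{The Jacobi--Perron algorithm over a local field}\label{sec:alg}

Let $F$ be a non--archimedean local field, $\OO$ its ring of integers and $\mm=\pi\OO$ the maximal ideal. We put $q=\#\OO/\mm$ and $t=1/q$, and we normalize the absolute value by $|\pi|=t$. The norm $\|\cdot\|$ of a vector or matrix is the largest absolute value of its entries. Thus $\|\wedge^rM\|$ is the largest absolute value of an $r\times r$ minor of $M$. We fix a dimension $m\geq1$.

Let $\mathcal Y\ni0$ be a set of representatives of $F/\mm$, and let $s:F\to\mathcal Y$ send an element to its representative. There are two main cases:
\begin{itemize}
\item $F=\QQ_p$ with $p$ odd and $\mathcal Y=\ZZ[\frac1p]\cap(-\frac p2,\frac p2)$, the set of finite sums $\sum_{j\leq0}x_jp^j$ with integer digits $x_j\in(-\frac p2,\frac p2)$. Then $s$ is the \emph{Browkin function}, used in \cite{MT1}.
\item $F=\FF_q((1/X))$ and $\mathcal Y=\FF_q[X]$. Then $s$ is the polynomial part.
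\end{itemize}
Given $\alpha=\alpha_0\in F^m$, and applying $s$ to each coordinate, the algorithm computes
\begin{equation}\label{eq:alg}
a_n=s(\alpha_n),\qquad \theta_n=\alpha_n-a_n\in\mm^m,\qquad
\alpha_{n+1}=\frac{1}{\theta_n^{(m)}}\bigl(1,\theta_n^{(1)},\dots,\theta_n^{(m-1)}\bigr)
\end{equation}
as long as $\theta_n^{(m)}\neq0$. Here and below $\mm^m$ is the Cartesian power. For $n\geq1$ the partial quotient $a_n$ is \emph{admissible}, meaning that it is a vector $a\in\mathcal Y^m$ with
$$|a^{(1)}|>1,\qquad |a^{(j)}|<|a^{(1)}|,\quad j=2,\dots,m.$$

Let $\cA(a)$ be the square matrix of order $m+1$ with columns $(a,1)^T,e_1,\dots,e_m$. The product $\cB_n=\cA(a_0)\cdots\cA(a_n)$ has determinant $\pm1$ and columns $A_n,\dots,A_{n-m}$, where $A_{-j}=e_j$ for $j=1,\dots,m+1$ and
\begin{equation}\label{eq:rec}
A_n=a_n^{(1)}A_{n-1}+\dots+a_n^{(m)}A_{n-m}+A_{n-m-1}.
\end{equation}
The denominators, the convergents and the errors are
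$$B_n=A_n^{(m+1)},\qquad Q_n=\frac{(A_n^{(1)},\dots,A_n^{(m)})}{B_n},\qquad V_n=(A_n^{(1)},\dots,A_n^{(m)})-B_n\alpha.$$
By the ultrametric inequality, $|B_n|=\prod_{h=1}^n|a_h^{(1)}|$, as in \cite[Lemma 1]{MT1}.

Changing $a_0$ multiplies every $\cB_n$ on the left by the same matrix and does not affect $B_n$ or $V_n$. Hence, to prove statements about almost every $\alpha\in F^m$, we may take $\alpha=\theta_0$ uniform in $\mm^m$. On a compact group, \emph{uniform} always refers to the Haar probability measure. The next lemma is well known, compare \cite{RY}.

\begin{lemma}\label{lem:iid}
Almost surely the algorithm does not stop. Each $\theta_n$ is uniform in $\mm^m$ and independent of $(a_1,\dots,a_n)$. The partial quotients $a_1,a_2,\dots$ are independent, and $\PP(a_n=a)=|a^{(1)}|^{-m-1}$ for every admissible $a$.
\end{lemma}
\begin{proof}
The inverse of the map $\theta_0\mapsto\alpha_1$ is $x\mapsto(x_2/x_1,\dots,x_m/x_1,1/x_1)$. It is a bijection from the disjoint union of the sets $a+\mm^m$, with $a$ admissible, onto $\{\theta\in\mm^m:\theta^{(m)}\neq0\}$. Its Jacobian determinant is $\pm x_1^{-m-1}$, which has constant absolute value $|a^{(1)}|^{-m-1}$ on $a+\mm^m$. This proves the claim for $n=1$, and the rest follows by induction.
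\end{proof}

Since $|a_1^{(1)}|=1/|\theta_0^{(m)}|$, we have $\EE\log|a_1^{(1)}|=(\log q)/(1-t)<\infty$. By the subadditive ergodic theorem, the limits in the following definition exist and are constant almost surely.

\begin{definition}
The \emph{Lyapunov exponents} $\lambda_1,\dots,\lambda_{m+1}$ of the algorithm are defined by
$$\lambda_1+\dots+\lambda_r=\lim_{n\to\infty}\frac1n\log\|\wedge^r\cB_n\|,\qquad r=1,\dots,m+1.$$
\end{definition}

Their sum is zero, and the Smith normal form shows that $\lambda_1\geq\dots\geq\lambda_{m+1}$. To study them, consider the $m\times m$ matrices
$$C(\theta)=\begin{pmatrix}-\theta^{(1)}&\cdots&-\theta^{(m-1)}&-\theta^{(m)}\\ 1&&&0\\ &\ddots&&\vdots\\ &&1&0\end{pmatrix},\qquad D_n=C(\theta_{n-1})\cdots C(\theta_0),$$
where $D_0$ is the identity.

\begin{lemma}\label{lem:errors}
Let $\alpha\in\mm^m$. The rows of $D_n$ are $V_{n-1},\dots,V_{n-m}$, and $V_n=-\theta_nD_n$. Moreover,
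$$\|\wedge^{r+1}\cB_n\|=|B_n|\,\|\wedge^rD_n\|,\qquad r=0,\dots,m.$$
\end{lemma}
\begin{proof}
We have $V_{-j}=e_j$ for $j=1,\dots,m$, so the first two claims amount to
\begin{equation}\label{eq:V}
V_n+\sum_{j=1}^m\theta_n^{(j)}V_{n-j}=0,
\end{equation}
a relation from \cite{MT1}. It holds for $n=0$. Dividing it by $\theta_n^{(m)}$ gives $\sum_j\alpha_{n+1}^{(j)}V_{n+1-j}+V_{n-m}=0$. Subtracting this from the recurrence \eqref{eq:rec} for $V_{n+1}$ gives \eqref{eq:V} for $n+1$.

Now subtract from the $i$--th row of $\cB_n$ the last row multiplied by $\alpha^{(i)}$, for $i\leq m$. The columns become $(V_{n-j},B_{n-j})^T$, $j=0,\dots,m$. By \eqref{eq:V}, adding multiples of the other columns with coefficients in $\mm$ turns the first column into $(0,B')^T$ with $|B'|=|B_n|$. Since $|B_{n-j}|\leq|B'|$, we can use this column to clear the rest of the last row. All these operations are invertible over $\OO$, so
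$$\|\wedge^{r+1}\cB_n\|=\max\bigl\{|B_n|\,\|\wedge^rD_n\|,\ \|\wedge^{r+1}D_n\|\bigr\}.$$
The first term is the maximum, because $|B_n|\geq1$ and $D_n$ has entries in $\OO$.
\end{proof}

In particular, almost surely,
\begin{equation}\label{eq:reduction}
\lambda_1=\lim_{n\to\infty}\frac1n\log|B_n|=\frac{\log q}{1-t},\qquad
\lambda_2+\dots+\lambda_{r+1}=\lim_{n\to\infty}\frac1n\log\|\wedge^rD_n\|.
\end{equation}

\section{Computation of the Lyapunov exponents}\label{sec:lyap}

\subsection{Reduction to independent matrices}

The factors of $D_n$ are all functions of $\theta_0$. We show that they can nevertheless be treated as independent. Let
$$J=\{g\in\GL_m(\OO):\ g_{ij}\in\mm\hbox{ for }i<j\}$$
be the Iwahori subgroup of matrices that are lower triangular modulo $\mm$. It acts on the left on the countable set $\GL_m(F)/J$, with finite orbits.

\begin{lemma}\label{lem:iwahori}
\begin{itemize}
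\item[a)] The coset $C(\theta_n)J$ depends only on $a_{n+1}$.
\item[b)] If $\theta$ is uniform in $\mm^m$, the law of $C(\theta)J$ is $J$--invariant.
\end{itemize}
\end{lemma}
\begin{proof}
The rows of $C(\theta_n)^{-1}$ are $e_2,\dots,e_m,-\alpha_{n+1}$. So, if $\theta$ and $\theta'$ give the same next partial quotient, then $C(\theta)^{-1}-C(\theta')^{-1}$ has entries in $\mm$. Multiplying on the right by $C(\theta')$, we see that $C(\theta)^{-1}C(\theta')$ is congruent to the identity modulo $\mm$. This proves $a)$.

For $b)$, let $\Pi$ be the matrix of the map $(x_1,\dots,x_m)\mapsto(\pi x_m,x_1,\dots,x_{m-1})$. It normalizes $J$, because $J$ is the common stabilizer of the lattices $\Pi^j\OO^m$, $j\in\ZZ$. Let $\mathcal N\subset J$ be the group of matrices obtained from the identity by replacing the first row with $(1,y)$, $y\in\mm^{m-1}$. Let $\mathcal P$ be the group of elements of $J$ whose first row is a multiple of $e_1$.

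We have $J=\mathcal N\mathcal P$. Indeed, for $g\in J$ the first row of $g^{-1}$ is proportional to the first row of some $N'\in\mathcal N$, and then $N'g\in\mathcal P$. We also have
$$C(\theta)=N\Delta\Pi,\qquad \Delta=\operatorname{diag}(-\theta^{(m)}/\pi,1,\dots,1),$$
where $N\in\mathcal N$ has first row $(1,-\theta^{(1)},\dots,-\theta^{(m-1)})$. Thus $N$ is uniform in $\mathcal N$ and independent of $\Delta$. Since $\theta^{(m)}/\pi\in\OO$, we have $\Delta^{-1}\mathcal P\Delta\subset J$, so $\mathcal P$ fixes the coset $\Delta\Pi J$. The $\mathcal N$--orbit of this coset is therefore its whole $J$--orbit. Conditionally on $\Delta$, the coset $C(\theta)J$ is equidistributed on this finite orbit, and $b)$ follows.
\end{proof}

Let $G=C(\tau)\kappa$, where $\tau\in\mm^m$ and $\kappa\in J$ are uniform and independent. Let $G_1,G_2,\dots$ be independent copies of $G$.

\begin{proposition}\label{prop:law}
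For every $n\geq0$, the coset $D_nJ$ is independent of $\theta_n$ and has the same law as $G_n\cdots G_1J$.
\end{proposition}
\begin{proof}
Define laws on $\GL_m(F)/J$ by $\nu_0=\delta_J$ and $\nu_{n+1}=\int_{\mm^m}C(\theta)\nu_n\,d\theta$. If $\nu_n$ is $J$--invariant, then the translate $C(\theta)\nu_n$ depends only on $C(\theta)J$, so $\nu_{n+1}$ is $J$--invariant by Lemma \ref{lem:iwahori} $b)$. Hence all the $\nu_n$ are $J$--invariant, and it follows that $G_n\cdots G_1J$ has law $\nu_n$.

Suppose that $D_nJ$ has law $\nu_n$ and is independent of $\theta_n$, as is the case for $n=0$. Conditionally on $\theta_n$, that is, on the pair $(a_{n+1},\theta_{n+1})$, the coset $D_{n+1}J$ has law $C(\theta_n)\nu_n$. By Lemma \ref{lem:iwahori} $a)$ this law depends only on $a_{n+1}$, which is independent of $\theta_{n+1}$ by Lemma \ref{lem:iid}. Averaging over $a_{n+1}$, we find that the conditional law of $D_{n+1}J$ given $\theta_{n+1}$ is $\nu_{n+1}$.
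\end{proof}

\subsection{The juggling chain}

Put $[j]=1+t+\dots+t^{j-1}$ and $[0]=0$.

\begin{definition}
The \emph{$q$--Stirling numbers of the second kind} with parameter $t$ are
$$S(n,k)=\sum_{1\leq j_1\leq\dots\leq j_{n-k}\leq k}[j_1]\cdots[j_{n-k}],\qquad 1\leq k\leq n,$$
with $S(n,n)=1$, and $S(n,k)=0$ for $k>n$.
\end{definition}

In this subsection we fix $r\in\{1,\dots,m\}$ and put $k=m+1-r$. We define a Markov chain on the subsets $I\subset\{1,\dots,m\}$ with $r$ elements.
\begin{itemize}
\item If $m\notin I$, the next state is $I+1$.
\item If $m\in I$, we make a \emph{throw}. List the $k$ elements of $U=\{0,\dots,m-1\}\setminus I$ as $0=j_0<\dots<j_{k-1}$, and choose $j^*=j_\ell$ with probability $t^\ell/[k]$. The next state is $((I\setminus\{m\})\cup\{j^*\})+1$.
\end{itemize}
One may think of $r$ balls in flight, each of which is thrown back to a free position when it reaches position $m$.

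Let $M$ be an $m\times r$ matrix over $F$ of rank $r$. Let $w_1,\dots,w_m$ be its rows and $L$ the $\OO$--lattice that they span. The \emph{pivot set} of $M$ is
$$I(M)=\{i:\ w_i\notin\mm L+\OO w_1+\dots+\OO w_{i-1}\}.$$
The rows indexed by $I(M)$ form a basis of $L/\mm L$, hence of $L$, and $\|\wedge^rM\|$ is the absolute value of their determinant. Left multiplication by an element of $J$ changes neither $L$ nor $I(M)$.

\begin{lemma}\label{lem:step}
The set $I(GM)$ is obtained from $I=I(M)$ by one step of the chain, and
$$\|\wedge^r(GM)\|=t^{g}\,\|\wedge^rM\|.$$
Here $g=0$ if $m\notin I$, while $\PP(g>n)=t^{kn}$ for all $n\geq0$ if $m\in I$. The joint law of $I(GM)$ and $g$ depends only on $I$.
\end{lemma}
\begin{proof}
Let now $w_1,\dots,w_m$ be the rows of $\kappa M$. The rows of $GM$ are $w_0,\dots,w_{m-1}$, where $w_0=-\sum_j\tau^{(j)}w_j\in\mm L$. Let $L'$ be their span. If $m\notin I$, then $L'=L$ and the same vectors are pivots, so $I(GM)=I+1$.

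Suppose that $m\in I$. Let $\varphi$ be the linear form giving the coordinate of $w_m$ in the basis $(w_i)_{i\in I}$, and let $L_0$ be the span of the other basis vectors. By the definition of the pivots, for $j\in U$ we have $\varphi(w_j)\in\mm$ and
\begin{equation}\label{eq:nonpivot}
w_j\in\varphi(w_j)w_m+\mm L_0+\sum_{i\in I,\ i<j}\OO w_i.
\end{equation}

We claim that the $k$ numbers $\varphi(w_j)$, $j\in U$, are independent and uniform in $\mm$. For $c_j\in\mm$, the row operation $w_j\mapsto w_j+c_jw_m$, $j\in U\setminus\{0\}$, belongs to $J$, so it preserves the law of $\kappa M$. It does not change $\varphi$, and it translates $\varphi(w_j)$ by $c_j$. This proves the claim for the indices $j\neq0$. Finally, $\varphi(w_0)=-\tau^{(m)}-\sum_{j<m}\tau^{(j)}\varphi(w_j)$ is uniform in $\mm$ conditionally on $\kappa$.

Let $t^g=\max_{j\in U}|\varphi(w_j)|$, and let $j^*$ be the first index where the maximum is attained. By the claim, $\PP(g>n)=t^{kn}$ and
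$$\PP(j^*=j_\ell)=\frac{t^\ell(1-t)}{1-t^k}=\frac{t^\ell}{[k]}.$$
Put $w^*=\varphi(w_{j^*})w_m$. Then $L'=L_0\oplus\OO w^*$, which gives the formula for the norm.

It remains to find the new pivots, which we do by reading \eqref{eq:nonpivot} modulo $\mm L'$. If $j\in U$ and $j<j^*$, then $w_j$ is a combination of the $w_i$ with $i\in I$, $i<j$. The vector $w_{j^*}$ is $w^*$ plus such a combination. If $j\in U$ and $j>j^*$, then $w_j$ is a multiple of $w^*$ plus such a combination. So the pivots among $w_0,\dots,w_{m-1}$ have indices $(I\setminus\{m\})\cup\{j^*\}$.
\end{proof}

The stationary law of this chain is known. It was found by Warrington \cite{War} for uniform throws, in \cite{ELV} for geometric throws, and in \cite{ABCN} for arbitrary throwing probabilities. Pivot sets of random matrices over $\FF_q$ were related to another juggling chain by Knutson \cite{Knu}. We include the short verification of what we need.

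\begin{lemma}\label{lem:stationary}
The chain has a unique stationary law, and under this law
$$\PP(m\in I)=[k]\,\frac{S(m,k)}{S(m+1,k)}.$$
\end{lemma}
\begin{proof}
If every throw chooses the largest element of $U$, then after $k-1$ steps the complement of the state is $\{1,\dots,k-1\}$. So one state can be reached from all the others, and the stationary law is unique.

For $I=\{i_1<\dots<i_r\}$ put $\ell_u=i_u-u$, so that $0\leq\ell_1\leq\dots\leq\ell_r\leq k-1$. We show that $\omega(I)=\prod_u[\ell_u+1]$ is invariant.

The state leading to $I$ without a throw is $I-1$, of weight $\prod_u[\ell_u]$. The state leading to $I$ by a throw that produces $i_u$ is $\{i_v-1:v\neq u\}\cup\{m\}$. It has weight $[k]\prod_{v<u}[\ell_v]\prod_{v>u}[\ell_v+1]$, and the throw has probability $t^{\ell_u}/[k]$. If one of these sets contains $0$, and so is not a state, then the stated weight contains the factor $[0]=0$. The total weight entering $I$ is therefore
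$$\prod_{u}[\ell_u]+\sum_{u=1}^r\Bigl(\prod_{v<u}[\ell_v]\Bigr)t^{\ell_u}\Bigl(\prod_{v>u}[\ell_v+1]\Bigr).$$
Since $t^\ell=[\ell+1]-[\ell]$, this telescopes to $\omega(I)$.

The total mass of $\omega$ is $S(m+1,k)$ by definition. The states containing $m$ are those with $\ell_r=k-1$, and their mass is $[k]S(m,k)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every non--archimedean local field $F$, every set of representatives $\mathcal Y$ and every $m\geq1$, the Lyapunov exponents of the Jacobi--Perron algorithm are given by $\lambda_1=\frac{q}{q-1}\log q$ and
$$\lambda_2+\dots+\lambda_{r+1}=-\frac{S(m,m+1-r)}{S(m+1,m+1-r)}\,\lambda_1,\qquad r=1,\dots,m.$$
Moreover, $\lambda_1>0>\lambda_2>\lambda_3>\dots>\lambda_{m+1}$.
\end{theorem}
\begin{proof}
Fix $r$, put $k=m+1-r$, and let $M$ be an $m\times r$ matrix of rank $r$. By Lemma \ref{lem:step}, the pivot sets of $G_n\cdots G_1M$ follow the juggling chain. The norm of the $r$--th exterior power changes only at the throws, where it is multiplied by independent factors $t^g$ with
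$$\EE g=\frac1{1-t^k}=\frac{1}{(1-t)[k]}.$$
By the ergodic theorem for finite Markov chains, the frequency of the throws is the probability in Lemma \ref{lem:stationary}. Hence, almost surely,
$$\lim_{n\to\infty}\frac1n\log\|\wedge^r(G_n\cdots G_1M)\|=-\frac{\log q}{1-t}\cdot\frac{S(m,k)}{S(m+1,k)}.$$
Taking the maximum over the matrices $M$ formed by $r$ columns of the identity, we get the same limit for $\frac1n\log\|\wedge^r(G_n\cdots G_1)\|$. This quantity depends only on the coset $G_n\cdots G_1J$, so by Proposition \ref{prop:law} it has the law of $\frac1n\log\|\wedge^rD_n\|$. The formulas now follow from \eqref{eq:reduction}. In particular $\lambda_2<0$.

Put $f_k=S(m,k)/S(m+1,k)$, so that $f_{m+1}=0$ and $\lambda_{m+2-k}=-(f_k-f_{k+1})\lambda_1$ for $1\leq k\leq m$. We already know that the exponents are non--increasing. So it suffices to show that $f_{k-1}-2f_k+f_{k+1}\neq0$ for $2\leq k\leq m$.

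Let $p$ be the prime dividing $q$. By its definition, $S(n,k)$ is a monic polynomial in $t$ with integer coefficients, of degree $(k-1)(n-k)$. Putting $t=1/q$, we see that for $k\leq m$ the rational number $f_k$ is $q^{k-1}$ times a $p$--adic unit. Thus $f_{k-1}$ has smaller $p$--adic valuation than both $2f_k$ and $f_{k+1}$, and the sum cannot vanish.
\end{proof}

\section{The quality of the approximations}\label{sec:approx}

\subsection{Approximation in terms of the denominators}

The algorithm produces simultaneous approximations $Q_n$ and also small linear forms. The latter are the remainders of the generalized Euclidean algorithm of \cite{MT1}, that is, the entries of $x_{n+1}=\cB_n^{-1}(\alpha,1)^T$.

\begin{theorem}\label{thm:approx}
For almost every $\alpha\in F^m$ we have $\frac1n\log\|\alpha-Q_n\|\to\lambda_2-\lambda_1$, and
\begin{align}
\lim_{n\to\infty}\frac{-\log\|\alpha-Q_n\|}{\log|B_n|}&=1+\frac{1}{m+(m-1)q^{-1}+(m-2)q^{-2}+\dots+q^{1-m}},\label{eq:simult}\\
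\lim_{n\to\infty}\frac{-\log\|x_{n+1}\|}{\log\|\cB_n^{-1}\|}&=(q+1)\left(1-\Bigl(\frac{q}{q+1}\Bigr)^m\right).\label{eq:forms}
\end{align}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:errors}, $\|V_n\|=\|\theta_nD_n\|\leq\|D_n\|$. These norms depend only on $\theta_n$ and $D_nJ$, which are independent by Proposition \ref{prop:law}. For a fixed invertible matrix $D$ and a uniform $\theta$, the product of $\theta$ with a column of $D$ of maximal norm is uniform in the ball of radius $t\|D\|$. Therefore
$$\PP\bigl(\|V_n\|\leq t^{j+1}\|D_n\|\bigr)\leq t^j.$$
Taking $j=\lceil\sqrt n\,\rceil$, the Borel--Cantelli lemma and \eqref{eq:reduction} give $\frac1n\log\|V_n\|\to\lambda_2$ almost surely. Since $Q_n-\alpha=V_n/B_n$, the first claim follows. The limit in \eqref{eq:simult} is then $1-\lambda_2/\lambda_1=1+1/([1]+\dots+[m])$, as stated.

From \eqref{eq:alg} we have
\begin{equation}\label{eq:eigen}
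\cA(a_n)(\alpha_{n+1},1)^T=\alpha_{n+1}^{(1)}(\alpha_n,1)^T,
\end{equation}
so $\|x_{n+1}\|=1/|B_n|$. Also $\|\cB_n^{-1}\|=\|\wedge^m\cB_n\|$. Hence the limit in \eqref{eq:forms} is
$$\frac{\lambda_1}{\lambda_1+\dots+\lambda_m}=\Bigl(1-\frac{S(m,2)}{S(m+1,2)}\Bigr)^{-1},$$
and we conclude using $S(n,2)=((1+t)^{n-1}-1)/t$.
\end{proof}

\begin{remark}
Over $\FF_q((1/X))$, the limits \eqref{eq:simult} and \eqref{eq:forms} are Diophantine exponents, to be compared with Dirichlet's values $1+1/m$ and $m$. Both are smaller for every $m\geq2$. For linear forms the loss is severe, since the exponent stays below $q+1$ in all dimensions.
\end{remark}

\subsection{Approximation in terms of the height}

In the rest of this section and in section \ref{sec:per}, unless otherwise stated, $F=\QQ_p$ with $p$ odd and $s$ is the Browkin function. We write $|\cdot|_\infty$ and $\|\cdot\|_\infty$ for the real absolute value and the real maximum norm. Since $A_n$ is a column of a matrix in $\GL_{m+1}(\ZZ[\frac1p])$, the usual height of the convergent $Q_n$ is
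$$H(Q_n)=\|A_n\|\,\|A_n\|_\infty .$$
Dirichlet's principle gives infinitely many rational vectors $Q$ with $\|\alpha-Q\|\ll H(Q)^{-1-1/m}$. Truncating the $p$--adic expansions of the coordinates already gives $\|\alpha-Q\|\ll H(Q)^{-1}$.

Let $\gamma=\lim\frac1n\EE\log\|\cB_n\|_\infty$ be the top Lyapunov exponent at the real place. We have no closed formula for $\gamma$, but the following bounds are enough. Put
$$g_3=\frac1{27}\log\frac43,\qquad g_p=\frac1p\sum_{i=2}^{p-1}\log\frac i2\quad\hbox{for }p\geq5.$$
Then $g_p>0$, and $g_p=\log p+O(1)$ by Stirling's formula.

\begin{lemma}\label{lem:gamma}
With $\beta=(2/p)^m$, we have
$$(1-\beta)g_p-\beta\log\Bigl(1+\frac{mp}2\Bigr)\leq\gamma\leq\log\Bigl(1+\frac{mp}2\Bigr).$$
\end{lemma}
\begin{proof}
The upper bound follows from \eqref{eq:rec}.

Fix $j\in\{1,\dots,m\}$, and let $c$ be a real random variable depending only on $a_1,\dots,a_{n-1}$ and on the coordinates of $a_n$ other than the $j$--th. We claim that, conditionally on $a_1,\dots,a_{n-1}$,
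\begin{equation}\label{eq:anti}
\PP\bigl(|a_n^{(j)}+c|_\infty<1\bigr)\leq\frac2p,\qquad \EE\log\max\{1,|a_n^{(j)}+c|_\infty\}\geq g_p.
\end{equation}
Changing the digit $x_0$ of $a_n^{(j)}$ affects neither admissibility nor $|a_n^{(1)}|$. So, given all the other digits, $a_n^{(j)}+c$ takes $p$ equally likely values spaced by $1$. At most two of them lie in $(-1,1)$, and the $(i+1)$--th smallest of their absolute values is at least $i/2$. This proves \eqref{eq:anti}, except for the second inequality when $p=3$. In that case $|a_n^{(1)}|\geq9$ with probability $1/3$, and on this event the digit $x_{-1}$ is free as well. We get nine equally likely values spaced by $1/3$, one of which has absolute value at least $4/3$.

Put $M_n=\max_{1\leq j\leq m+1}|B_{n-j}|_\infty$, which is positive. For $n\geq m+1$, let $E_n$ be the event that this maximum is attained only at $j=m+1$. It is determined by $a_1,\dots,a_{n-1}$. With $h=n-m-1$, it requires $B_h\neq0$ and $|B_{h+j}/B_h|_\infty<1$ for $j=1,\dots,m$. By \eqref{eq:rec}, $B_{h+j}/B_h$ has the form $a_{h+j}^{(j)}+c$. Applying \eqref{eq:anti} $m$ times, we get $\PP(E_n)\leq\beta$.

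On $E_n$, solving \eqref{eq:rec} for $B_{n-m-1}$ gives $M_n\leq(1+mp/2)M_{n+1}$. Outside $E_n$ we have $M_n=|B_{n-j}|_\infty$ for some $j\leq m$, and then
$$\frac{M_{n+1}}{M_n}\geq\max\{1,|B_n/B_{n-j}|_\infty\}=\max\{1,|a_n^{(j)}+c|_\infty\}.$$
Hence $\EE\log(M_{n+1}/M_n)\geq(1-\beta)g_p-\beta\log(1+mp/2)$. We conclude by summing over $n$, since $M_{n+1}\leq\|\cB_n\|_\infty$.
\end{proof}

We will use the following special case of \cite[Proposition 4.1]{BQ}. Let $\mu$ be a compactly supported probability measure on $\GL_d(\RR)$, whose support generates a semigroup acting irreducibly on $\RR^d$, and let $\gamma$ be its top Lyapunov exponent. Then, for every $v\neq0$ and $\varepsilon>0$,
\begin{equation}\label{eq:BQ}
\sum_{n\geq1}\mu^{*n}\bigl\{g:\ \bigl|\log\|gv\|_\infty-n\gamma\bigr|_\infty\geq\varepsilon n\bigr\}<\infty.
\end{equation}

\begin{theorem}\label{thm:height}
For almost every $\alpha\in\QQ_p^m$,
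$$\lim_{n\to\infty}\frac{-\log\|\alpha-Q_n\|}{\log H(Q_n)}=\eta(p,m),\qquad\hbox{where}\quad\eta(p,m)=\frac{\lambda_1-\lambda_2}{\lambda_1+\gamma}.$$
We have $\eta(p,m)<1$ for all but finitely many pairs $(p,m)$ with $m\geq2$. For fixed $m$, $\eta(p,m)$ tends to $\frac12(1+\frac1m)$ as $p\to\infty$.
\end{theorem}
\begin{proof}
Consider the real algebra generated by the matrices $\cA(a)$ with $a$ admissible. Taking differences, we see that it contains the matrix units $E_{j1}$ for $j\leq m$. Hence it contains the cyclic permutation $\cA(0)$, and so it is the full matrix algebra. Thus \eqref{eq:BQ} applies to the law of $\cA(a_1)$, with $v=e_1$. By the Borel--Cantelli lemma, $\frac1n\log\|A_n\|_\infty\to\gamma$ almost surely. Since $|B_n|\leq\|A_n\|\leq\|\cB_n\|$, we also have $\frac1n\log\|A_n\|\to\lambda_1$. The first claim now follows from Theorem \ref{thm:approx}.

The inequality $\eta(p,m)<1$ means $\gamma>-\lambda_2$. By Theorem \ref{thm:main},
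$$-\lambda_2=\frac{\log p}{\sum_{i=1}^m(1-p^{-i})}<\frac{\log p}{m-\frac12}.$$
For $m\geq2$ the right side is at most $\frac23\log p$. On the other hand, $\beta\log(1+mp/2)\leq m(2/p)^{m-1}$, so Lemma \ref{lem:gamma} gives $\gamma\geq\log p-O(1)$ uniformly in $m$. Hence $\gamma>-\lambda_2$ for all $m\geq2$ once $p$ is large. For each of the finitely many remaining primes, as $m\to\infty$ the lower bound for $\gamma$ tends to $g_p>0$, while $\lambda_2\to0$. This proves the second claim.

For fixed $m$ and $p\to\infty$ we have $\lambda_1\sim\gamma\sim\log p$ and $\lambda_2\sim-\frac1m\log p$, which proves the last claim.
\end{proof}

\begin{remark}
Exceptional pairs do exist. Let $p=3$ and $m=2$. Each coordinate of $a_n$ is symmetric given the other, and has second moment at most $\frac23+\frac14<1$. So every coordinate $u_n$ of $A_n$ satisfies $\EE u_n^2\leq\EE u_{n-1}^2+\EE u_{n-2}^2+\EE u_{n-3}^2$. It follows that $\gamma\leq\frac12\log2<\frac9{14}\log3=-\lambda_2$, that is, $\eta(3,2)>1$.
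\end{remark}

\section{Periodic expansions}\label{sec:per}

\subsection{The fields generated by periodic expansions}

Let $a_0,\dots,a_{n-1}$ be admissible. There is exactly one $\alpha\in\QQ_p^m$ whose expansion is purely periodic with this period. Indeed, by the proof of Lemma \ref{lem:iid}, prescribing more and more partial quotients gives a decreasing sequence of non--empty compact sets, and a point of their intersection is the limit of its convergents. By \eqref{eq:eigen}, $(\alpha,1)^T$ is an eigenvector of
$$W=\cA(a_0)\cdots\cA(a_{n-1}),$$
for an eigenvalue of absolute value greater than $1$. Since the Lyapunov exponents are distinct, the field $\QQ(\alpha)$ is usually of a very special kind.

\begin{theorem}\label{thm:split}
Choose $a_0,\dots,a_{n-1}$ independently, with the law of Lemma \ref{lem:iid}. With probability tending to $1$ as $n\to\infty$, the matrix $W$ has $m+1$ eigenvalues in $\QQ_p$ with distinct absolute values, and $p$ splits completely in the number field $\QQ(\alpha)$.
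\end{theorem}
\begin{proof}
All the estimates below hold in probability. Fix $1\leq r\leq m$, and put $\Lambda_r=\lambda_1+\dots+\lambda_r$ and $\delta=\lambda_r-\lambda_{r+1}>0$. Write $\wedge^rW=XY$, where $X$ comes from the first $\lfloor n/2\rfloor$ factors and $Y$ from the others. Since $YX$ has the same law as $XY$, each of $\|X\|\|Y\|$, $\|XY\|$ and $\|YX\|$ equals $e^{n\Lambda_r+o(n)}$.

The Smith normal forms of the two halves of $W$ give matrices $X_0$, $Y_0$ of rank one with
$$\|X-X_0\|\leq e^{-n\delta/2+o(n)}\|X\|,\qquad \|Y-Y_0\|\leq e^{-n\delta/2+o(n)}\|Y\|.$$
So $XY-X_0Y_0$ and $YX-Y_0X_0$ have norm at most $e^{n(\Lambda_r-\delta/2)+o(n)}$. For matrices of rank one we have
$$|\Tr X_0Y_0|\,\|X_0\|\,\|Y_0\|=\|X_0Y_0\|\,\|Y_0X_0\|.$$
It follows that $|\Tr\wedge^rW|=e^{n\Lambda_r+o(n)}$.

Up to sign, these traces are the coefficients of the characteristic polynomial of $W$. The sequence $0,\Lambda_1,\dots,\Lambda_m,0$ is strictly concave by Theorem \ref{thm:main}. So the Newton polygon has $m+1$ distinct slopes, and all the roots are simple and lie in $\QQ_p$. If $\rho$ is the eigenvalue of $(\alpha,1)^T$, then $p$ splits completely in $\QQ(\rho)$, and $\QQ(\alpha)\subset\QQ(\rho)$ because $\rho$ is simple.
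\end{proof}

Nevertheless, no field is missed. In the real case this was proved by Dubois and Paysant-Le Roux \cite{DP} using Pisot units, and we follow their idea. Here the partial quotients must be $p$--adically large and bounded in $\RR$ at the same time.

\begin{theorem}\label{thm:fields}
Every number field $K\subset\QQ_p$ of degree $m+1\geq2$ has a basis $\alpha^{(1)},\dots,\alpha^{(m)},1$ over $\QQ$ such that the expansion of $\alpha$ is purely periodic, with a period of length $m+1$.
\end{theorem}
\begin{proof}
Let $\mathfrak P$ be the prime of $K$ given by the embedding, which has local degree one. Let $\xi$ generate a power $\mathfrak P^h$, $h\geq1$. Then $u=(p^h/\xi^{m+1})^2$ is a unit of $\OO_K[\frac1p]$ of norm $1$. We have $|u|>1$, while the other $m$ conjugates of $u$ in $\overline{\QQ}_p$ have absolute value less than $1$.

By Dirichlet's unit theorem, the elements of norm $1$ in $K\otimes\RR$ form a compact group modulo the units of $\OO_K$ of norm $1$. So there is a sequence of elements $\rho=u^k\varepsilon_k$, with $k\to\infty$ and $\varepsilon_k$ a unit of norm $1$, which tends to $1$ in $K\otimes\RR$. Let $\rho_0=\rho,\rho_1,\dots,\rho_m$ be the images of $\rho$ under the embeddings of $K$ in $\overline{\QQ}_p$. Along the sequence, $|\rho|\to\infty$ and $|\rho_i|\to0$ for $i\geq1$. In particular $\rho$ generates $K$.

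The polynomial $P(z)=\prod_i(1-\rho_iz)\in\ZZ[\frac1p][z]$ has the same constant and leading coefficients as $(1-z)^{m+1}$. Hence
\begin{equation}\label{eq:P}
P(z)=(1-z)^{m+1}-z\sum_{j=1}^mc_j(1-z)^{j-1},\qquad c_j\in\ZZ[\tfrac1p].
\end{equation}
In $\RR$, every $c_j$ tends to $0$. In $\QQ_p$, the coefficient of $z$ in $P$ has absolute value $|\rho|$ and the other coefficients are $o(|\rho|)$. So $|c_1|=|\rho|$ eventually, and $|c_j|=o(|\rho|)$ for $j\geq2$. For $k$ large, the vector $a$ with $a^{(j)}=p^{m+1-j}c_j$ is therefore admissible. So is $b=(\frac1p,0,\dots,0)$.

Take the period $(a,b,\dots,b)$, with $m$ copies of $b$. If $P(z)=0$, the sequence
$$y_{(m+1)l+i}=z^{-l}\bigl(p(1-z)\bigr)^{-i},\qquad l\in\ZZ,\quad0\leq i\leq m,$$
satisfies the recurrence \eqref{eq:rec}. This is immediate for $i\geq1$, and for $i=0$ it is equivalent to $P(z)=0$ by \eqref{eq:P}. So $(y_{-1},\dots,y_{-m-1})$ is a left eigenvector of $W$ with eigenvalue $1/z$, and the eigenvalues of $W$ are $\rho_0,\dots,\rho_m$.

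The eigenvalue of $(\alpha,1)^T$ has absolute value greater than $1$, so it is $\rho$. Since it is simple, $\alpha\in K^m$. The $\QQ$--span of $\alpha^{(1)},\dots,\alpha^{(m)},1$ is stable under multiplication by $\rho$, so it is $K$.
\end{proof}

\subsection{Examples}

We end with some numerical instances of Theorems \ref{thm:main} and \ref{thm:approx}.

\noindent For $m=2$ the exponents are
$$\lambda_1=\frac{q\log q}{q-1},\qquad\lambda_2=-\frac{q}{2q+1}\,\lambda_1,\qquad\lambda_3=-\frac{q+1}{2q+1}\,\lambda_1.$$
Thus almost every pair in $\QQ_5^2$ satisfies
$$\|V_n\|=5^{-\frac{25}{44}n+o(n)},\qquad\|\alpha-Q_n\|=5^{-\frac{20}{11}n+o(n)},$$
while the sharp bound valid for all pairs is $\|V_n\|\leq5^{-\lfloor n/2\rfloor-1}$, see \cite{MT3}.

\noindent Over $\FF_2((1/X))$ with $m=2$, the exponents \eqref{eq:simult} and \eqref{eq:forms} are $\frac75$ and $\frac53$, against Dirichlet's values $\frac32$ and $2$.

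\noindent For $m=3$ in $\QQ_3$ we have $S(4,3)=\frac{34}9$, $S(3,2)=\frac73$ and $S(4,2)=\frac{37}9$, so
$$(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=\frac{3\log3}2\left(1,\,-\frac9{34},\,-\frac{381}{1258},\,-\frac{16}{37}\right).$$

\end{document}
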